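\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\title{Conformal deformations of CAT(0) spaces\\ without minimal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lytchak and Stadler on conformal
changes of CAT(0) spaces by convex functions. The theory of minimal discs is
replaced by a Riccati inequality for a pair of geodesics.
\end{abstract}

\section{Introduction}

\subsection{Main result}

If a Riemannian metric $g$ has sectional curvature $K$ on a tangent plane $\Pi$,
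then the curvature of $e^{2f}g$ on this plane equals
\[
e^{-2f}\bigl(K-\tr_\Pi\Hess f-|\nabla^\perp f|^2\bigr),
\]
where $\nabla^\perp f$ is the part of the gradient normal to $\Pi$. Thus
non-positive curvature survives whenever $f$ is convex. Lytchak and Stadler
\cite{LS} proved that this conclusion requires no smoothness. Write $e^f\cdot X$
for the length space obtained from $X$ by multiplying the length element by $e^f$.

\begin{theorem}[Lytchak--Stadler]\label{thm:main}
If $X$ is a CAT(0) space and $f:X\to\R$ is continuous, convex and bounded from
below, then $e^f\cdot X$ is a CAT(0) space.
\end{theorem}

As in \cite{LS} and \cite{LS2}, the space $X$ is understood to be complete. It
need not be locally compact, and $f$ need not be locally Lipschitz.

The proof in \cite{LS} fills Jordan curves by minimal discs. It depends on
harmonic maps into metric spaces \cite{KS}, \cite{F}, on the solution of Plateau's
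problem \cite{LWplateau}, \cite{GW}, on the intrinsic geometry of its solutions
\cite{LWint}, \cite{LWcurv}, and on Reshetnyak's theory of subharmonic metrics
\cite{R}. The sequel \cite{LS2} treats other curvature bounds. It replaces the
input from \cite{F} by a short argument and retains the other ingredients. We know
of no earlier proof which avoids minimal discs.

The proof below uses none of these theories and no statement from \cite{LS}. Its
prerequisites are the comparison inequalities for three and four points, the
Cartan--Hadamard theorem, and calculus in one variable.

Here is an outline. Let $\alpha,\beta$ be geodesics of $e^f\cdot X$ with a common
origin, let $u=f\circ\alpha$ and $v=f\circ\beta$, and let $r(t)$ be the distance
in $X$ between $\alpha(t)$ and $\beta(t)$. The derivative of $\log r^2$ is a sum
$e^{-2u}a+e^{-2v}b$ of two terms, due to the motion of $\alpha$ and of $\beta$
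respectively. For two Euclidean rays and $f=0$ we have $a=b=1/t$, a solution of
$a'=-a^2$. In general, put $\kappa=(u-v)/r$, $m=\max\{u,v\}$ and $w=e^{2m}m'$.
A first variation argument and Ptolemy's inequality give, up to small errors,
\[
a'\geq -e^{-2m}a^2-\kappa^2,\qquad w'\geq e^{-2m}w^2+\kappa^2 .
\]
The terms $\kappa^2$ cancel in the sum, and what remains says that $e^{2m}/(a+w)$
has derivative at most $1$. Consequently, nearby geodesics of $e^f\cdot X$ diverge
at least as fast as Euclidean rays, and this implies the theorem.

\subsection{Structure of the paper}

Section 2 lists the comparison inequalities and gives a criterion for a small ball
to be CAT(0). In Section 3 we construct geodesics in $e^f\cdot X$ and approximate
$f$ by Lipschitz functions. Section 4 contains the first variation, the Riccati
inequality and the proof of Theorem~\ref{thm:main}.

\subsection{Acknowledgment of sources}

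Several steps adapt known ideas, although we prove them in full.
Proposition~\ref{prop:recog} is a variant of the principle that Busemann convex
spaces with CAT(0) tangent cones are CAT(0), see \cite{FLS}, \cite{Kell}. The
midpoint argument in Lemma~\ref{lem:exist} is the one used for the Dirichlet
problem in \cite{KS}. Lemma~\ref{lem:var} is modeled on the variation along a
gradient flow with variable time in \cite[Section 3]{LS2}, which builds on
\cite{P}; see also \cite{MTV}. In place of the flow we use the resolvent of Jost
and Mayer \cite{J}, \cite{M}. The differentiated Ptolemy inequality
\eqref{eq:mixed} and a reduction to points on concentric spheres also occur in
Xu's recent work on Ptolemy spaces \cite[Section 3]{Xu}.

\section{Metric geometry}

\subsection{Basics and notation}

The facts quoted in this subsection can be found in
\cite[II.1.5, II.1.7, II.1.11, II.2.2, II.4.1]{BH}. Geodesics are minimizing and
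have unit speed. The distance in $X$ is written $|xy|$. Given a geodesic from $x$
to $y$ and $\lambda\in[0,1]$, we denote by $[x,y]_\lambda$ its point at distance
$\lambda|xy|$ from $x$. A geodesic space is CAT(0) if and only if
\begin{equation}\label{eq:cn}
|zp|^2\leq(1-\lambda)|zx|^2+\lambda|zy|^2-\lambda(1-\lambda)|xy|^2,
\qquad p=[x,y]_\lambda,
\end{equation}
for all geodesics, all $\lambda$ and all points $z$. CAT(0) spaces are
contractible, and their metric is jointly convex. By the Cartan--Hadamard theorem,
a complete, simply connected length space is CAT(0) if each of its points is the
center of a CAT(0) ball.

For every quadrilateral $x,y,y',x'$ in a CAT(0) space there is a planar one with
the same side lengths whose diagonals are at least as long. Hence the
quadrilateral inequality and Ptolemy's inequality carry over from the plane:
\begin{align}
|xy'|^2+|x'y|^2&\leq|xx'|^2+|yy'|^2+2\,|xy|\,|x'y'|,\label{eq:quad}\\
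|xy'|\,|x'y|&\leq|xx'|\,|yy'|+|xy|\,|x'y'|.\label{eq:ptol}
\end{align}
For the midpoints $p=[x,y]_{1/2}$ and $p'=[x',y']_{1/2}$, applying \eqref{eq:cn}
to both geodesics and then using \eqref{eq:quad} gives
\begin{equation}\label{eq:mid}
|pp'|^2\leq\tfrac12|xx'|^2+\tfrac12|yy'|^2-\tfrac14\bigl(|xy|-|x'y'|\bigr)^2 .
\end{equation}

\subsection{Recognizing CAT(0) balls}

Let $(Y,d)$ be a geodesic space. For geodesics $\alpha:[0,s]\to Y$ and
$\beta:[0,t]\to Y$ with a common origin, set
\[
\Delta(\alpha,\beta)=\limsup_{\tau\to0}\frac{d(\alpha(\tau s),\beta(\tau t))}{\tau}.
\]
This quantity satisfies the triangle inequality and is at most $s+t$.

\begin{proposition}\label{prop:recog}
Let $B\subset Y$ be the closed ball of radius $\eps$ around $o$. Assume that the
following holds for some constant $C$.
\begin{enumerate}
\item[(i)] For all geodesics in $B$ and all $z\in B$, the metric $d$ satisfies
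\eqref{eq:cn} up to an additive error of at most $C(\diam\{x,y,z\})^3$.
\item[(ii)] If geodesics $\alpha,\beta$ in $B$ have a common origin, lengths
$s\geq t>0$ and endpoints $x,y$, then
$\Delta(\alpha,\beta)^2\leq\frac st\bigl(d(x,y)^2+Cd(x,y)^3\bigr)$.
\end{enumerate}
Then the closed ball of radius $\eps/4$ around $o$ is convex and CAT(0).
\end{proposition}

\begin{proof}
Take $x,y,z$ in the smaller ball and $p=[x,y]_\lambda$. Then $d(o,p)\leq\eps/2$.
For each $q$ with $d(o,q)\leq\eps/2$ choose a geodesic $\gamma_q$ from $p$ to $q$;
it lies in $B$. For $\gamma_x$ and $\gamma_y$ take the two parts of the given
geodesic.

We claim that $\Delta(\gamma_z,\gamma_x)\leq d(z,x)$. Consider a geodesic from $z$
to $x$. If it contains $p$, the claim is the bound $\Delta\leq s+t$. Otherwise it
has distance $c>0$ from $p$. Cut it into pieces of equal length $h$ and apply (ii)
to the endpoints of each piece. This gives
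\[
\Delta(\gamma_z,\gamma_x)\leq d(z,x)\sqrt{(1+h/c)(1+Ch)},
\]
and the claim follows as $h\to0$. Likewise $\Delta(\gamma_z,\gamma_y)\leq d(z,y)$.

Now apply (i) to the points $[p,x]_\tau,[p,y]_\tau,[p,z]_\tau$ of
$\gamma_x,\gamma_y,\gamma_z$, divide by $\tau^2$ and let $\tau\to0$. By the claim,
we obtain \eqref{eq:cn} for $x,y,z$. The case $z=o$ shows that the ball is convex.
\end{proof}

\section{Conformal changes}

\subsection{Generalities}

From now on, $X$ and $f$ are as in Theorem~\ref{thm:main}. The metric $d$ of
$Y=e^f\cdot X$ is the infimum of
\[
L_f(\gamma)=\int e^{f\circ\gamma}\,|\gamma'|
\]
over Lipschitz curves with given endpoints. Here and below, $|\gamma'|$ is the
speed in $X$.

Since $f$ is continuous, $d(y,z)/|yz|\to e^{f(x)}$ as $y,z\to x$. Hence $Y$ and
$X$ have the same topology and the same rectifiable curves, and the length in $Y$
is $L_f$. A geodesic $\alpha$ of $Y$ has $|\alpha'|=e^{-f\circ\alpha}$. The bound
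$d(x,y)\geq e^{\inf f}|xy|$ shows that $Y$ is complete. If $f$ is $1$-Lipschitz,
then
\begin{equation}\label{eq:close}
e^{f(x)-|xy|}\,|xy|\leq d(x,y)\leq e^{f(x)+|xy|}\,|xy| .
\end{equation}
For the upper bound use the geodesic of $X$. For the lower bound use the initial
piece of length $|xy|$ of an arbitrary curve from $x$ to $y$.

\subsection{Existence of geodesics and approximation}

The functions $f_n(x)=\inf_y\bigl(f(y)+n|xy|\bigr)$ are convex and $n$-Lipschitz.
They are bounded from below by $\inf f$ and increase pointwise to $f$. Let $d_n$
be the metric of $e^{f_n}\cdot X$.

\begin{lemma}\label{lem:exist}
The space $Y$ is geodesic, and $d_n\to d$ pointwise.
\end{lemma}

\begin{proof}
Fix $x\neq y$ and let $\ell=\lim d_n(x,y)\leq d(x,y)$. It suffices to find a curve
$\gamma$ from $x$ to $y$ with $L_f(\gamma)\leq\ell$.

For Lipschitz curves on $[0,1]$ put $E(\gamma)=\int|\gamma'|^2$ and
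$W_n(\gamma)=\int e^{2f_n\circ\gamma}$. By Cauchy--Schwarz,
$L_{f_n}(\gamma)^2\leq E(\gamma)W_n(\gamma)$, with equality if $\gamma$ is
parametrized with speed proportional to $e^{f_n\circ\gamma}$. So there are curves
$\gamma_n$ from $x$ to $y$ with $E(\gamma_n)W_n(\gamma_n)\to\ell^2$. Both factors
are bounded away from $0$. After passing to a subsequence, both converge to
positive numbers.

For $k>n$, let $\eta(t)$ be the midpoint of $\gamma_n(t)$ and $\gamma_k(t)$ in $X$,
and let $\rho(t)=|\gamma_n(t)\gamma_k(t)|$. By \eqref{eq:mid}, the convexity of
$e^{2f_n}$ and $f_n\leq f_k$,
\[
d_n(x,y)^2\leq E(\eta)W_n(\eta)\leq
\Bigl(\frac{E(\gamma_n)+E(\gamma_k)}2-\frac14\int\rho'^2\Bigr)
\frac{W_n(\gamma_n)+W_k(\gamma_k)}2 .
\]
Therefore $\max\rho^2\leq\int\rho'^2\to0$ as $n,k\to\infty$, and the curves
$\gamma_n$ converge uniformly to a curve $\gamma$. By lower semicontinuity of
length,
\[
L_{f_n}(\gamma)\leq\liminf_k L_{f_n}(\gamma_k)\leq\liminf_k L_{f_k}(\gamma_k)\leq\ell
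\]
for every $n$. Monotone convergence yields $L_f(\gamma)\leq\ell$.
\end{proof}

\section{Geodesics and their divergence}

In Subsections \ref{sub:var} and \ref{sub:ric} we assume that $f$ is $1$-Lipschitz.

\subsection{First variation}\label{sub:var}

The \emph{slope} of $f$ is the lower semicontinuous function
\[
S(x)=\sup_{z\neq x}\frac{\max\{f(x)-f(z),0\}}{|xz|}\in[0,1].
\]
For a geodesic $\alpha$ of $Y$ and a point $q$ we write
\[
u(s)=f(\alpha(s)),\qquad F(s)=|\alpha(s)q|^2 .
\]
The next lemma takes the place of the geodesic equation.

\begin{lemma}\label{lem:var}
In the sense of distributions,
\begin{align}
(e^{2u}F')'&\geq2\,(1+u-f(q)),\label{eq:F}\\
(e^{2u}u')'&\geq S^2\circ\alpha.\label{eq:u}
\end{align}
\end{lemma}

\begin{proof}
We treat two cases together: $g=\frac12|q\,\cdot|^2$ with $\mu=1$, and $g=f$ with
$\mu=0$. For $\lambda\geq0$ and $x\in X$, the continuous function
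$\lambda g+\frac12|x\,\cdot|^2$ is bounded from below and has second derivative at
least $1+\lambda\mu$ along geodesics of $X$. Its minimizing sequences are thus
Cauchy. It has a unique minimum point $x'=J_\lambda x$, and for all $z$
\begin{equation}\label{eq:res}
2\lambda\bigl(g(x')-g(z)\bigr)+(1+\lambda\mu)|x'z|^2\leq|xz|^2-|xx'|^2 .
\end{equation}
Let $y'=J_\nu y$. Add \eqref{eq:res} with $z=y'$ to the corresponding inequality
for $y$ with $z=x'$. By \eqref{eq:quad}, the right hand sides sum to at most
$|xy|^2+|x'y'|^2$. Hence
\begin{equation}\label{eq:contr}
\bigl(1+(\lambda+\nu)\mu\bigr)|x'y'|^2\leq|xy|^2-2(\lambda-\nu)\bigl(g(x')-g(y')\bigr).
\end{equation}

In the first case $x'=[x,q]_{\lambda/(1+\lambda)}$. In the second case,
\eqref{eq:res} with $z=x$ gives $|xx'|^2\leq\lambda(f(x)-f(x'))$, and in particular
$|xx'|\leq\lambda$. For general $z$, \eqref{eq:res} and $|xz|\leq|xx'|+|x'z|$ give
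$\lambda S(x')\leq|xx'|$. Thus, in the respective cases,
\begin{equation}\label{eq:drop}
f(x)-f(x')\geq\tfrac{\lambda}{1+\lambda}\bigl(f(x)-f(q)\bigr),
\qquad f(x)-f(x')\geq\lambda S^2(x').
\end{equation}

Let $\alpha$ be defined on $[0,\ell]$, and let $\varphi\geq0$ be smooth with
compact support in $(0,\ell)$. For small $h>0$ put
\[
\alpha_h(s)=J_{h\varphi(s)}\alpha(s),\qquad u_h=f\circ\alpha_h,\qquad g_h=g\circ\alpha_h .
\]
The curves $\alpha_h$ stay within $O(h)$ of $\alpha$. They are uniformly Lipschitz
by \eqref{eq:contr}, because $g$ is Lipschitz on bounded sets. Moreover,
\eqref{eq:contr} gives
$(1+2h\mu\varphi)|\alpha_h'|^2\leq e^{-2u}-2h\varphi'g_h'$ almost everywhere, so
\[
e^{2u_h}|\alpha_h'|^2\leq1-2(u-u_h)-2h\mu\varphi-2h\varphi'e^{2u}g_h'+O(h^2).
\]
Since $\alpha_h$ has the same endpoints as $\alpha$, we have
$L_f(\alpha_h)\geq\ell$. So the left hand side has integral at least $\ell$, and
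\[
-\int\varphi'e^{2u}g_h'\geq\int\Bigl(\mu\varphi+\frac{u-u_h}h\Bigr)-O(h).
\]
As $h\to0$, the derivatives $g_h'$ converge weakly to $(g\circ\alpha)'$. By
\eqref{eq:drop}, the lower limit of the bounded functions $(u-u_h)/h$ is at least
$\varphi\cdot(u-f(q))$ in the first case and at least $\varphi\cdot S^2\circ\alpha$
in the second. Fatou's lemma gives \eqref{eq:F} and \eqref{eq:u}.
\end{proof}

To make use of \eqref{eq:u}, we bound the slope from below by combining the descent
of $f$ along $\alpha$ with its descent towards $q$.

\begin{lemma}\label{lem:slope}
Let $u$ and $F$ be differentiable at an interior parameter $s$. Assume that
$x=\alpha(s)$ satisfies $r=|xq|>0$ and $\kappa=(f(x)-f(q))/r\geq0$. Then
\[
S^2(x)\geq k^2+\kappa^2-|c|,\qquad\text{where}\quad
k=e^{u(s)}u'(s),\quad c=\frac{e^{u(s)}F'(s)}{2r}.
\]
\end{lemma}

\begin{proof}
For small $h>0$, the point $y=\alpha(s-hke^{u(s)})$ satisfies
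\[
|xy|\leq h|k|+o(h),\quad f(y)=f(x)-hk^2+o(h),\quad |yq|^2=r^2-2hkrc+o(h).
\]
Let $z=[y,q]_{h\kappa/r}$ in $X$, and let $N=k^2+\kappa^2$. The convexity of $f$
and \eqref{eq:cn} give
\[
f(x)-f(z)\geq hN+o(h),\qquad |xz|^2\leq h^2(N+2k\kappa c)+o(h^2).
\]
Since $2k\kappa c\leq N|c|$, it follows that
$N\leq S^2(x)(1+|c|)\leq S^2(x)+|c|$.
\end{proof}

\subsection{The Riccati inequality}\label{sub:ric}

Assume that $f(o)=0$ at some point $o$. Let $B$ be the closed ball in $Y$ of radius
$\eps=10^{-3}$ around $o$. A curve which starts at $o$ and has length $2\eps$ in
$X$ has length at least $2\eps e^{-2\eps}>\eps$ in $Y$. Hence
$|f(x)|\leq|ox|\leq2\eps$ on $B$. All points and geodesics in this subsection lie
in $B$, and the constants implicit in $O(\cdot)$ are universal.

The right hand side of \eqref{eq:F} is now positive, so $e^{2u}F'$ has a
non-decreasing representative. Thus $F$ has one-sided derivatives at all interior
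parameters. The right derivative is right continuous, and its left limit is the
left derivative. From now on, \emph{all derivatives are right derivatives}.

\begin{lemma}\label{lem:tangent}
Let $s$ be an interior parameter of $\alpha$, let $\sigma$ be any parameter, and
put $A=e^{2u(s)}F'(s)$ and $D=d(\alpha(s),q)+|\sigma-s|$. Then
\[
d(\alpha(\sigma),q)^2\geq d(\alpha(s),q)^2+A(\sigma-s)+(\sigma-s)^2-O(D^3).
\]
\end{lemma}

\begin{proof}
Between $s$ and $\sigma$, the functions $\sqrt F$, $F'$ and $u-f(q)$ are $O(D)$.
In particular, $e^{2u}F'=e^{2f(q)}F'+O(D^2)$. Integrating \eqref{eq:F}, we see that
\[
e^{2f(q)}F'(\tau)-A-2(\tau-s)
\]
is at least $-O(D^2)$ for $s<\tau<\sigma$ and at most $O(D^2)$ for $\sigma<\tau<s$.
Integrate once more and use $e^{2f(q)}F=d(\alpha,q)^2+O(D^3)$, which follows from
\eqref{eq:close}.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:diverge}
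Let $\alpha,\beta:[0,\ell]\to B$ be geodesics of $Y$ with a common origin. Put
$\delta(t)=d(\alpha(t),\beta(t))$ and assume that
$\theta=\limsup_{t\to0}\delta(t)/t$ is positive. Then, for all $t\in(0,\ell)$,
\[
t\,\theta\leq\delta(t)+O(\delta(t)^2)
\qquad\text{and}\qquad
\partial_s\big|_{s=t}\,|\alpha(s)\beta(t)|^2>0 .
\]
\end{proposition}

\begin{proof}
Call a function \emph{semi-increasing} if it is locally the sum of a
non-decreasing and a Lipschitz function. Such a function has no downward jumps,
and its increments are at least the integrals of its almost everywhere defined
derivative. The differential inequalities below hold almost everywhere.

Let $u=f\circ\alpha$, $v=f\circ\beta$ and $r(t)=|\alpha(t)\beta(t)|$. On the open
subset of $(0,\ell)$ where $r>0$, put $\kappa=(u-v)/r\in[-1,1]$ and
\[
a(t)=a(t,t),\qquad\text{where}\quad a(s,t)=e^{2u(s)}\,\partial_s\log|\alpha(s)\beta(t)|^2 .
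\]
Define $b(t)$ in the same way, with $\alpha$ and $\beta$ exchanged. Steps 1 and 2
take place on this open set.

\medskip
\emph{Step 1: the inequality for $a$.}
Ptolemy's inequality \eqref{eq:ptol} implies
\[
\left|\frac{|x'q|}{|xq|}-\frac{|x'q'|}{|xq'|}\right|\leq\frac{|xx'|\,|qq'|}{|xq|\,|xq'|}.
\]
Take $x=\alpha(s)$, $x'=\alpha(s+h)$, $q=\beta(t)$, $q'=\beta(t')$, divide by $h$
and let $h\downarrow0$. This gives
\begin{equation}\label{eq:mixed}
|a(s,t)-a(s,t')|\leq
\frac{2e^{u(s)}\,|\beta(t)\beta(t')|}{|\alpha(s)\beta(t)|\,|\alpha(s)\beta(t')|}.
\end{equation}
So $a(s,t)$ is locally Lipschitz in $t$, uniformly in $s$, and right continuous in
$s$. Moving first $\beta(t)$ to $\beta(t+h)$ and then $\alpha(t)$ to
$\alpha(t+h)$, we therefore get
\begin{equation}\label{eq:r}
2r'/r=e^{-2u}a+e^{-2v}b .
\end{equation}
By \eqref{eq:F} with $q=\beta(t)$ and the quotient rule,
\[
a(t+h,t)-a(t,t)\geq\int_t^{t+h}
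\Bigl(\frac{2(1+u(s)-v(t))}{|\alpha(s)\beta(t)|^2}-e^{-2u(s)}a(s,t)^2\Bigr)\,ds .
\]
The remaining increment $a(t+h,t+h)-a(t+h,t)$ is controlled by \eqref{eq:mixed}.
Hence $a(t)$ is semi-increasing and, since $|\beta'|=e^{-v}$,
\begin{equation}\label{eq:a}
a'\geq-e^{-2u}a^2+\frac{2(1+u-v-e^{u-v})}{r^2}\geq-e^{-2u}a^2-\kappa^2-r .
\end{equation}
In the last step we used $2(e^\xi-1-\xi)\leq\xi^2+|\xi|^3$ for $|\xi|\leq1$. The
symmetric statements hold for $b$.

\medskip
\emph{Step 2: the inequality for $w$.}
Let $m=\max\{u,v\}$ and $w=e^{2m}m'$. By \eqref{eq:u}, the functions $e^{2u}$ and
$e^{2v}$ are convex, and hence so is $e^{2m}$. Thus $w$ is non-decreasing. Also
$|w|\leq2$, since $f$ is $1$-Lipschitz and $|f|\leq 2\eps$. We claim that
\begin{equation}\label{eq:w}
w'\geq e^{-2m}w^2+\kappa^2-r(|a|+|b|).
\end{equation}
By symmetry, it suffices to consider the set $\{u\geq v\}$. Two almost everywhere
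differentiable functions have equal derivatives at almost all points where they
agree. So at almost all $t$ in this set, $w=e^{2u}u'$ and
$w'=(e^{2u}u')'\geq S^2\circ\alpha$. We may also assume that $u$ is differentiable
and $a$ is continuous at $t$. By \eqref{eq:mixed}, the function $a(\cdot,t)$ is then
continuous at $t$, so $|\alpha(\cdot)\beta(t)|^2$ is differentiable there. Now
Lemma~\ref{lem:slope} applies to $q=\beta(t)$, with $k^2=e^{-2m}w^2$ and
$c=\frac12e^{-u}ra$. This proves \eqref{eq:w}.

\medskip
\emph{Step 3: the sum.}
Consider an interval on which $r>0$ and $a,b\geq4$. There $a/2\leq a+w\leq2a$, and
\eqref{eq:r} gives
\begin{equation}\label{eq:rprime}
0<r(a+b)\leq4r' .
\end{equation}
Add \eqref{eq:a} and \eqref{eq:w}. Using $0\leq e^{-2u}-e^{-2m}\leq4r$ and then
\eqref{eq:rprime}, we obtain
\begin{align*}
(a+w)'&\geq e^{-2m}(w^2-a^2)-4ra^2-r(1+a+b)\\
&\geq(a+w)\bigl(2m'-e^{-2m}(a+w)-40r'\bigr).
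\end{align*}
For $R=e^{2m}/(a+w)$ this reads $R'\leq1+40r'R$, which implies $(e^{-40r}R)'\leq1$.
The function $-e^{-40r}R$ is semi-increasing. So, for $t_0\leq t$ in our interval,
\begin{equation}\label{eq:R}
R(t)\leq e^{40r(t)}\bigl(R(t_0)+t\bigr).
\end{equation}
The same holds with $b$ in place of $a$.

\medskip
\emph{Step 4: integration.}
Lemma~\ref{lem:tangent} with $q=\beta(t)$, $s=t$ and $\sigma=0$ says that
\[
t\,a(t)\,r(t)^2\geq\delta(t)^2-O(t^3).
\]
Choose a sequence of times $t_0\to0$ with $\delta(t_0)/t_0\to\theta>0$. Since
$\delta$ and $r$ are comparable, $a(t_0)\to\infty$, and likewise
$b(t_0)\to\infty$.

Fix one such $t_0$ with $a(t_0),b(t_0)\geq2/\eps$, so that $R(t_0)\leq\eps$. Let
$[t_0,t_1)\subset(0,\ell)$ be the maximal interval on which $r>0$ and $a,b\geq4$.
On it, $r$ increases by \eqref{eq:rprime}. Since $t\leq2\eps$ and $r\leq4\eps$,
inequality \eqref{eq:R} gives $R\leq4\eps$. Hence $a\geq5$, and likewise $b\geq5$.
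As $a$ and $b$ are semi-increasing, maximality forces $t_1=\ell$.

Letting $t_0\to0$, we find that $r>0$, $a,b\geq4$ and $R\leq te^{40r}$ on all of
$(0,\ell)$. In particular, the second assertion holds. Moreover, by
\eqref{eq:rprime},
\[
\frac1t\leq\frac{e^{40r}}{R}=e^{40r}\bigl(e^{-2m}a+m'\bigr)\leq e^{-2u}a+m'+Cr'
\]
with a universal constant $C$. Averaging with the same inequality for $b$ and using
\eqref{eq:r}, we get $1/t\leq r'/r+m'+Cr'$. Thus $e^{m+Cr}\,r/t$ is non-decreasing.
By \eqref{eq:close}, this function equals $(\delta+O(\delta^2))/t$. So its limit at
$0$ is $\theta$, and the first assertion follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section 3, the space $Y$ is complete, geodesic and homeomorphic to the
contractible space $X$.

Assume first that $f$ is Lipschitz, and let $o\in Y$. Rescaling $X$ and adding a
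constant to $f$ only rescales $Y$. So we may assume that $f$ is $1$-Lipschitz and
$f(o)=0$. By the Cartan--Hadamard theorem, it suffices to verify the hypotheses of
Proposition~\ref{prop:recog} for the ball $B$ of Subsection~\ref{sub:ric}.

For (i), let $0<\lambda<1$. Apply Lemma~\ref{lem:tangent} with $\alpha(s)=p$ and
$q=z$, taking for $\sigma$ the two ends of the geodesic. Add the resulting
inequalities with weights $1-\lambda$ and $\lambda$. The terms containing $A$
cancel, and (i) remains.

For (ii), let $\alpha,\beta$ have lengths $s\geq t>0$ and endpoints $x,y$. Define
$\theta\geq0$ as in Proposition~\ref{prop:diverge}. For small $\tau$, apply (i) to
the geodesic $\beta|_{[0,\tau s]}$, with $\lambda=t/s$ and $z=\alpha(\tau s)$.
Dividing by $\tau^2$ and letting $\tau\to0$, we get
\[
\Delta(\alpha,\beta)^2\leq(s-t)^2+st\,\theta^2\leq\frac st\bigl((s-t)^2+t^2\theta^2\bigr).
\]
It remains to show that
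\begin{equation}\label{eq:end}
(s-t)^2+t^2\theta^2\leq d(x,y)^2+O(d(x,y)^3).
\end{equation}
For $\theta=0$ this is the triangle inequality. For $\theta>0$, apply
Lemma~\ref{lem:tangent} at a parameter $t'<t$, with $q=\beta(t')$ and $\sigma=s$.
By Proposition~\ref{prop:diverge}, we have $A>0$ and
$t'\theta\leq\delta(t')+O(\delta(t')^2)$. Hence
\[
d(x,\beta(t'))^2\geq(t'\theta)^2+(s-t')^2-O(D^3),\qquad D=\delta(t')+s-t' .
\]
As $t'\to t$, the number $D$ tends to
$\delta(t)+s-t\leq d(x,y)+2(s-t)\leq3d(x,y)$. This gives \eqref{eq:end}, and the
theorem is proved for Lipschitz functions.

For general $f$, we now know that the metrics $d_n$ of Lemma~\ref{lem:exist} are
CAT(0). Let $p=[x,y]_\lambda$ on a geodesic of $Y$, and let $p_n=[x,y]_\lambda$ on
the $d_n$-geodesic. Since $d_n\to d$, inequality \eqref{eq:cn} for $d_n$ with $z=p$
shows that $d_n(p,p_n)\to0$. Therefore $d_n(z,p_n)\to d(z,p)$ for every $z$, and
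\eqref{eq:cn} passes from $d_n$ to $d$. Thus $Y$ is CAT(0).
\end{proof}

\end{document}
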